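\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate,mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Niv}{Niv}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\DD}{\mathbf{D}}
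\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ee}{\mathsf{e}}

\begin{document}
\title{Algebraic cycles on hypergeometric motives of weight zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toric model of a hypergeometric motive often has dimension larger than
the Hodge weight of the motive, and the generalised Hodge conjecture
predicts algebraic cycles that account for the difference. We prove that
these cycles exist for every gamma list of weight zero. In weight one, where
they form a correspondence with a pencil of curves, we prove that they exist
for Soundararajan's families of integral factorial ratios and for all but
finitely many lists of length six.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

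Let $\gamma=(\gamma_1,\dots,\gamma_l)$ be a \emph{gamma list}: a list of
nonzero integers with sum zero and no common factor, no two of which cancel.
Its \emph{toric model} is the pencil of fibres $Z_\alpha$ of the map
\begin{equation}\label{eq:Z}
Z=\Bigl(\sum y_i=0\Bigr)\subset \Gm^l/\Gm \longrightarrow \Gm,
\qquad y\longmapsto \prod y_i^{\gamma_i}.
\end{equation}
For $\alpha\neq\alpha_0=\prod\gamma_i^{\gamma_i}$, the fibre $Z_\alpha$ is a
nondegenerate hypersurface of dimension $n=l-3$ in a complex torus. Fix a
family of smooth projective toric compactifications $X_\alpha$. In the
semisimple local system $H^n(X_\alpha,\QQ)$, discard the summands that
become constant after extracting a root of $\alpha$, and call $\HH$ what is
left. This is the geometric form of the hypergeometric local system of
$\gamma$, see \cite{Kat90,BCM15,RRV22,AG26}.

Put $\psi(x)=\frac12-\{x\}$. To a list $\mathfrak a$ of nonzero integers
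attach the function and the \emph{norm}
\[
f_{\mathfrak a}(x)=\sum_{a\in\mathfrak a}\psi(ax),\qquad
N(\mathfrak a)=\int_0^1 f_{\mathfrak a}(x)^2\,dx .
\]
We always ignore the values of such functions at points where an argument of
$\psi$ is an integer. The \emph{weight} of $\gamma$ is
$w=2\max|f_\gamma|-1$. By \cite{CG11,Fed18,RV19}, $\HH$ is a Tate twist of
an effective variation of Hodge structure of weight $w$. The generalised
Hodge conjecture therefore predicts:
\begin{equation}\label{eq:GHC}\tag{GHC}
\text{for all $\alpha\neq\alpha_0$, the classes in $\HH_\alpha$ are
supported in codimension $(n-w)/2$ on $X_\alpha$.}
\end{equation}

Lists of weight one occur in linear families. For $l$ even, a \emph{family}
is a rational subspace $V\subset(\sum x_i=0)\subset\RR^l$ of dimension at
least $2$, containing a gamma list, on which $f_V(x)=\sum\psi(x_i)$
satisfies $|f_V|\leq 1$. Every gamma list in $V$ has weight one. The
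\emph{directions} of $V$ are the proportionality classes of the coordinate
functions $x_i|_V$. The $j$-th direction consists of the multiples $aL_j$ of
a primitive linear form $L_j$ on $V\cap\ZZ^l$, where $a$ runs through a list
$\mathfrak a_j$. We say that it \emph{costs} $1$ if $\mathfrak a_j$ has the
form $(s)$ or $(2s,-s)$, and $2$ otherwise, however long $\mathfrak a_j$ may
be. The \emph{cost} of $V$ is the sum over all directions.

\begin{thm}\label{thm:main}
Statement \eqref{eq:GHC} holds for the following gamma lists of weight one:
\begin{enumerate}[(1)]
\item every list in a family of cost at most $6$, and in particular every
list in a family with at most three directions;
\item all but finitely many lists of length six;
\item all but finitely many lists, of any length, with $N(\gamma)\leq\nu$,
for each fixed $\nu<5/12$.
\end{enumerate}
For each of these lists there are a pencil of projective curves $C_\alpha$,
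possibly disconnected, and a family of cycles $\Gamma_\alpha$ of codimension
$(n+1)/2$ on $C_\alpha\times X_\alpha$, such that for general $\alpha$:
\[
\HH_\alpha\subset \Gamma_{\alpha\star}\,H^1(C_\alpha,\QQ).
\]
\end{thm}

\begin{rem}\label{rem:examples}
An integral factorial ratio of height $h$ gives a list of weight $h-1$
\cite{RV19}. Part~(1) applies to all the families of height two in
\cite[Theorems 1.2 and 1.4]{Sou20}, more than fifty of which are
irreducible: two of them have cost $4$, and the others have three
directions. An example is
\[
(2a,\,3a,\,12a,\,-a,\,-4a,\,-6a,\,-9a,\;3b,\,-b,\;3a-2b)
\]
\cite[Section 5, line 19]{Sou20}. Here $X_\alpha$ is a sevenfold, and
$\HH_\alpha$ is supported in codimension $3$. In Remark~\ref{rem:roots} we
also treat the families attached to the root systems $G_2$ and $BC_2$.

We do not prove \eqref{eq:GHC} for every list of weight one. Our argument
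does not reach the remaining families of cost at least $7$, nor the lists
that lie in no family.
\end{rem}

The proof of Theorem~\ref{thm:main} rests on a construction of cycles from
finite groups, which works in all weights and settles weight zero
completely.

\begin{thm}\label{thm:finite}
Let $\gamma$ be a gamma list, and let $A,B\in\mathrm{GL}_m(\QQ)$ generate a
finite group and satisfy
\begin{equation}\label{eq:AB}
\frac{\det(x-A)}{\det(x-B)}=\prod_i\bigl(x^{|\gamma_i|}-1\bigr)^{\sign\gamma_i}.
\end{equation}
Put $D=\rk(A-B)$. Then $\HH_\alpha$ is supported in codimension $(n-D+1)/2$
for all $\alpha\neq\alpha_0$.

In particular, if $\gamma$ has weight zero then $\HH_\alpha$ is spanned by
classes of algebraic cycles, and \eqref{eq:GHC} holds for every product of
integral factorial ratios of height one.
\end{thm}

\subsection{Motivation and context}
Rodriguez Villegas \cite{RV19} observed that a hypergeometric motive of
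weight one should conjecturally come from an abelian variety. Corti,
Gugiatti and Rodriguez Villegas \cite{CGRV22} asked whether such a motive is
related to a pencil of curves. They answered the question for
$\gamma=(-18,-1,2,3,5,9)$, which arises in mirror symmetry for a del Pezzo
surface with empty anticanonical system, by finding a conic bundle structure
on $Z_\alpha$. An infinite series of such surfaces is treated in
\cite{CG21}.

The known general methods for lowering the dimension of a toric model are
the splitting of $\gamma$ into lists with sum zero and the use of quadric
bundles \cite{BCM15,GRV24}, and Terasoma's correspondences for the
multiplication formula \cite{Ter97}. These pass from one hypergeometric
variety to another. Statement \eqref{eq:GHC} is also classical when
$X_\alpha$ is a surface or a uniruled threefold, but the threefolds in
Theorem~\ref{thm:main} need not be uniruled (Remark~\ref{rem:Godeaux}). The
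recent proof of the generalised Hodge conjecture for CM abelian varieties
\cite{OAI26} applies to motives of Fermat type, such as the isotrivial
summands that we discarded. It gives no correspondence between $\HH_\alpha$
and an abelian variety.

\subsection{Sketch of the proofs}
Arapura and Kang \cite{AK06} observed that the validity of the generalised
Hodge conjecture depends only on a class in a Grothendieck group. We use a
relative form of this observation, in a ring of motives over a torus under
convolution, modelled on Gabber and Loeser's category \cite{GL96}. In this
ring the class of $Z$ is a product of Gauss sums.

The matrices $A,B$ define a motive $F$ of relative dimension zero over
$\Gm$. We show that the same product of Gauss sums is the determinant of $F$
for convolution, and this gives Theorem~\ref{thm:finite}. The argument lifts
to motives the classical proof of the product formula for Artin
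$L$-functions, by Brauer induction \cite{Del73} and Deligne's use of
symmetric powers of curves \cite{Del74}. For the analogous formula for
periods see \cite{LS91}.

Now let $V$ be a family of dimension two. By averaging $f_V$ we see that
each direction differs from a list of weight zero by at most one Gauss sum.
So each direction, whatever its length, can be replaced by a finite cover of
$\Gm$ and one Gauss sum. If the cost is at most $6$, this replaces
$Z_\alpha$ by a curve or by a threefold fibred in surfaces. The inequality
$|f_V|\leq1$ forces the relevant part of $H^2$ of these surfaces to have
type $(1,1)$, and the Lefschetz theorem provides the curves.

\subsection{Structure of the paper}
Section~\ref{sec:setup} introduces the convolution ring and its Gauss sums.
Theorem~\ref{thm:finite} is proved in Section~\ref{sec:product} and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The Appendix shows that
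our numerical invariants are well defined on the convolution ring.

\section{Initial setup}
\label{sec:setup}

Let $T$ be a complex torus of dimension $1$ or $2$, with a primitive
character $\pi\colon T\to\Gm$ whose kernel we call $T_0$. When $T=\Gm$ we
take $\pi$ to be the identity. We write cocharacters additively. A
cocharacter $v$ is \emph{transverse} if $\pi\circ v\neq0$. In that case the
map
\[
u_v\colon\Gm\times T_0\to T,\qquad (s,t)\mapsto v(s)t
\]
is an isogeny.

\subsection{Two additive invariants}\label{sec:invariants}
An irreducible complex local system on a dense open subset of $T$ is
\emph{negligible} if, for some transverse $v$, its pullback by $u_v$ is
generically a pullback from $T_0$. For a semisimple local system $\VV$ we
write $\VV'$ for the sum of the irreducible summands that are not
negligible. Thus $\HH=H^n(X_\alpha)'$. If $\VV$ is a polarisable complex
variation of Hodge structure then so is $\VV'$, because it is a sum of
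isotypic components \cite[Proposition 1.13]{Del87}.

Motives have coefficients in $\overline\QQ\subset\CC$, and $\LL$ is the
Lefschetz motive. A Chow motive $P$ over $K=\CC(T)$ has cohomology local
systems $H^i(P)$ on a dense open subset of $T$. Let $\Niv_kH^i(P)$ be the
sum of the images of all morphisms $h(Y)\otimes\LL^m\to P$, where $m\in\ZZ$
and $Y$ is smooth and projective over $K$ of dimension at most $k$. Define
\[
\df_k(P)=\sum_{i\equiv k\bmod 2}\rk\bigl(H^i(P)/\Niv_kH^i(P)\bigr)',
\qquad
h^{p,q}(P)=\rk\bigl(H^{p+q}(P)'\bigr)^{p,q}.
\]
Both functions are additive and invariant under translations of $T$, and
both vanish if all constituents of $H^\bullet(P)$ are negligible. Moreover
$\df_k(P\otimes\LL)=\df_k(P)$.

For a scheme $S$ let $\DD(S)$ be the triangulated category of constructible
Beilinson motives, with its six operations \cite{CD19}. We use two
consequences of Bondarko's theory of weights
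\cite[Sections 4.3, 5.2, 5.3 and 6.5]{Bon10}. The Grothendieck group of
$\DD(K)$ is that of Chow motives, so that $\df_k$ and $h^{p,q}$ are defined
on it. Secondly:
\begin{enumerate}
\item[(B)] if $\mathcal C$ is a class of Chow motives closed under sums and
summands, then every object of the thick subcategory generated by
$\mathcal C$ has its class in the span of $\mathcal C$.
\end{enumerate}
For a variety $p\colon Y\to\operatorname{Spec}K$ we write $[Y]=[p_!\one]$.
The weight spectral sequence gives
\begin{equation}\label{eq:hpq}
h^{p,q}[Y]=\sum_i(-1)^{i+p+q}\rk\bigl((\gr^W_{p+q}H^i_c(Y))'\bigr)^{p,q}.
\end{equation}

\begin{lem}\label{lem:small}
Let $M$ be a direct summand of $p_!\one$ for a $K$-variety of dimension $d$.
Then $\df_k[M]=0$ if $d\leq k$, $\df_1[M]=0$ if $d\leq2$, and $h^{2,0}[M]=0$
if $d\leq1$.
\end{lem}

\begin{proof}
By resolution of singularities and (B), we may assume that $M$ is a summand
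of $h(Y)$ with $Y$ smooth and projective of dimension at most $d$. Only the
second statement needs comment. For every smooth projective $Y$, the groups
$H^1(Y)$ and $H^{2\dim Y-1}(Y)$ lie in $\Niv_1$, by the theory of the Picard
and Albanese motives \cite[Section 4]{Sch94}.
\end{proof}

\begin{lem}\label{lem:reduction}
Let $T=\Gm$, and let $Z_K,X_K$ be the generic fibres of the toric model and
of its compactification. If $k\equiv n\bmod2$ and $\df_k[Z_K]=0$, then
$\HH\subset\Niv_kH^n(X_K)$, and $\HH_\alpha$ is supported in codimension
$(n-k)/2$ for all $\alpha\neq\alpha_0$.
\end{lem}

\begin{proof}
The monomials on a proper face of the Newton polytope of $Z_\alpha$ are
affinely independent. Hence each boundary stratum of $X_K$ becomes constant
after extracting a root of $\alpha$. By (B) its class is a combination of
Chow motives with negligible cohomology. So $\df_k[X_K]=0$. This number is a
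sum of nonnegative terms, and the first statement follows.

Suppose that $\dim Y\leq k$ and $i+2m=n$. By hard Lefschetz, $H^i(Y)$ is
supported in codimension $\max(0,i-k)\geq(i-k)/2$. Correspondences respect
coniveau \cite{AK07}, so the image of $H^i(Y)(-m)$ in $H^n(X_K)$ is
supported in codimension $(n-k)/2$. This property specialises to every fibre
of a smooth projective family.
\end{proof}

\subsection{The convolution ring}
The group law $\mu$ of $T\times\Ga$ makes $\DD(T\times\Ga)$ a symmetric
monoidal category, with product $M*M'=\mu_!(M\boxtimes M')$. We identify $T$
with $T\times\{0\}$.

\begin{dfn}
Let $\cN$ be the thick subcategory generated by the objects $q_!\one*M$,
where $M$ is arbitrary and $q$ is either a transverse cocharacter or the
inclusion of $\Ga$. The \emph{convolution ring} $\cR(T)$ is the quotient of
$K_0(\DD(T\times\Ga))$ by the classes of the objects of $\cN$. We write
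$x\sim y$ if $x$ and $y$ differ by a sign and a translation by a point
of $T$.
\end{dfn}

Pushforward gives ring homomorphisms $\pi_!\colon\cR(T)\to\cR(\Gm)$ and, for
$v$ transverse, $v_!\colon\cR(\Gm)\to\cR(T)$. The following statement is
proved in the Appendix.

\begin{pro}\label{pro:descent}
There are group homomorphisms $\df_k,\,h^{p,q}\colon\cR(T)\to\ZZ$ whose
values on the class of a motive $M\in\DD(T)$ are the corresponding
invariants of the generic fibre of $M$.
\end{pro}

\subsection{Gauss sums}
We regard local systems with finite monodromy as motives. For $a\in\QQ/\ZZ$
let $\cK_a$ be the rank-one local system on $\Gm$ with monodromy
$e^{2\pi ia}$. For a cocharacter $v$ that is zero or transverse, let
$g(v,a)\in\cR(T)$ be the class of the pushforward of $\cK_a$ by
$y\mapsto(v(y),y)$. Note that $g(0,0)=-1$.

\begin{lem}\label{lem:Jacobi}
Let $(v_i,a_i)$, $1\leq i\leq m$, be pairs as above, not all zero, with sum
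zero. On $H=\Gm^m/\Gm$ consider the map $\phi(y)=\prod v_i(y_i)$ to $T$ and
the local system $\rho=\boxtimes_i\,\cK_{a_i}$. Then $\phi_!\rho\in\cN$.
If $J$ is the class of the pushforward of the restriction of $\rho$ to
$(\sum y_i=0)$, then
\[
\prod_i g(v_i,a_i)=\LL\, J .
\]
\end{lem}

\begin{proof}
If $v\neq0$ then $v_!\cK_a$ is a summand of $(ev)_!\one$, where $e$ is the
order of $a$. If $v=0$ and $a\neq0$ then $v_!\cK_a=0$. Identify $H$ with the
subgroup $(y_m=1)$. Then $\phi_!\rho$ is the convolution of the
$v_{i!}\cK_{a_i}$ with $i<m$. One of these pairs is nonzero, so
$\phi_!\rho\in\cN$.

The product of the $g(v_i,a_i)$ is the class of the pushforward of $\rho$
from $H\times\Gm$ by the map $(y,z)\mapsto(\phi(y),z\sum y_i)$. By the first
statement we may let $z$ range over $\mathbb A^1$. The locus
$\sum y_i\neq0$ then contributes an object constant along $\Ga$, which lies
in $\cN$. The locus $\sum y_i=0$ contributes $\LL J$.
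\end{proof}

In particular $\sigma=g(0,\frac12)$ satisfies $\sigma^2=\LL$, so it is a
unit. Put $G(v,a)=\sigma^{-1}g(v,a)$. Then
\begin{equation}\label{eq:Jacobi}
J=\sigma^{m-2}\prod_i G(v_i,a_i),
\end{equation}
and
\begin{equation}\label{eq:reflection}
G(0,0)\sim\sigma^{-1},\qquad G(0,\tfrac12)=1,\qquad
G(v,a)\,G(-v,-a)\sim1\quad\text{if }(v,a)\neq(0,0).
\end{equation}
So all the $G(v,a)$ are units. For a list $\mathfrak a$ of nonzero integers
we write $G(\mathfrak a)=\prod_{a\in\mathfrak a}G(a,0)\in\cR(\Gm)$. The class
of the toric model \eqref{eq:Z} is $[Z]=\sigma^{l-2}G(\gamma)$.

\section{A product formula}
\label{sec:product}

\subsection{Basic notions}
For $M\in\DD(T\times\Ga)$ let $\Sym^kM$ be the symmetric power for
convolution, and put
\[
L(M)=\sum_{k\geq0}[\Sym^kM]\,z^k\in\cR(T)[[z]] .
\]
Then $L(M\oplus M')=L(M)L(M')$. Suppose that $M=\phi_!\rho$, where $\rho$ is
a rank-one local system of finite order on a smooth curve $C$. Then
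$\rho^{\boxtimes k}$ descends to a local system $\rho^{(k)}$ on $\Sym^kC$,
the map $\phi$ induces a map $\phi^{(k)}$ on $\Sym^kC$ by the group law, and
$\Sym^kM=\phi^{(k)}_!\rho^{(k)}$.

The next lemma is the Davenport--Hasse multiplication formula. For other
motivic forms of it see \cite{Ter97,OY24}.

\begin{lem}\label{lem:DH}
For all $e\geq1$ we have $\prod_{j=0}^{e-1}G(v,a+j/e)\sim G(ev,ea)$.
\end{lem}

\begin{proof}
Let $M_j$ be the motive defining $g(v,a+j/e)$. Use the elementary symmetric
functions $c_1,\dots,c_k$ as coordinates on $\Sym^k\Gm$. Then $\Sym^kM_j$ is
the pushforward of $\cK_{a+j/e}(c_k)$ by $(v(c_k),c_1)$. For $k\geq2$ this
is constant along $\Ga$, so $L(M_j)=1+g(v,a+j/e)z$.

The sum $M=\bigoplus M_j$ is the pushforward of $\cK_{ea}$ by
$y\mapsto(v(y)^e,y^e)$. Hence $\prod_j g(v,a+j/e)=[\Sym^eM]$ is the class of
the pushforward of $\cK_{ea}(c_e)$ by $(v(c_e)^e,p_e)$, where $p_e$ is the
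$e$-th power sum. By Newton's identities,
\[
p_e=(-1)^{e-1}e\,c_e+Q(c_1,\dots,c_{e-1}).
\]
Here $Q$ is homogeneous of degree $e$ when $c_i$ has degree $i$, and it
contains every monomial $c_ic_{e-i}$. A triangular change of the variables
$c_i$ with $i\geq e/2$ turns $Q$ into a nondegenerate quadratic form. The
squaring map $\mathbb A^1\to\Ga$ has class $\sigma$. Therefore
$[\Sym^eM]\sim\sigma^{e-1}g(ev,ea)$, which is the statement.
\end{proof}

In the rest of this section $T=\Gm$. The proof of the next lemma follows
Deligne \cite{Del74}.

\begin{lem}\label{lem:curve}
Let $C=\overline C\setminus\Sigma$ be a smooth connected affine curve of
genus $g$, let $t\colon C\to\Gm$ be a nonconstant map, and let $\rho$ be a
rank-one local system of finite order on $C$. For $P\in\Sigma$ let $e_P$ be
the order of $t$ at $P$, and let $e^{2\pi ia_P}$ be the monodromy of $\rho$
around $P$. Put $r=2g-2+|\Sigma|$. Then $\Sym^kt_!\rho\in\cN$ for $k>r$,
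and if $r>0$ then
\[
[\Sym^rt_!\rho]\sim\sigma^{r}\prod_{P\in\Sigma}G(e_P,a_P).
\]
\end{lem}

\begin{proof}
Let $\mathcal J^k$ parametrise line bundles of degree $k$ on $\overline C$
with a trivialisation on $\Sigma$. It is a torsor over $\Pic^k\overline C$
under $H=\Gm^\Sigma/\Gm$. The Abel--Jacobi map $\Sym^kC\to\mathcal J^k$
sends the divisor of a section $s$ of $\mathcal L$ to
$(\mathcal L,s|_\Sigma)$. By geometric class field theory \cite{Ser88},
$t^{(k)}$ and $\rho^{(k)}$ descend to a function $t_k$ and a local system
$\rho_k$ on $\mathcal J^k$. When one zero of $s$ goes round $P$, the value
$s(P)$ goes round $0$. So on an orbit of $H$ the function $t_k$ is a
constant multiple of $\prod y_P^{e_P}$, and
$\rho_k=\boxtimes_P\,\cK_{a_P}$.

Let $S\subset\Pic^k\overline C$ be the open set where
$H^1(\mathcal L(-\Sigma))=0$. Over $S$ the Abel--Jacobi map is a bundle of
affine spaces. Divide $S$ into smooth connected strata over which the torsor
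$\mathcal J^k$ is trivial. Each stratum contributes to $\Sym^kt_!\rho$ a
convolution, one factor of which is the pushforward of
$\boxtimes_P\,\cK_{a_P}$ from $H$. Some $e_P$ is nonzero, so this factor
lies in $\cN$ by Lemma~\ref{lem:Jacobi}. Thus the whole contribution of $S$
lies in $\cN$.

If $k>r$ then $S=\Pic^k\overline C$, which proves the first statement. If
$k=r$, the complement of $S$ is the single point $K_{\overline C}+\Sigma$.
The part of $\Sym^rC$ over this point is the space of logarithmic forms with
all residues nonzero, up to scale. The residue map makes it a bundle of
affine spaces of dimension $g$ over $(\sum y_P=0)\subset H$. The formula now
follows from \eqref{eq:Jacobi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
In the next two statements we allow $\gamma$ to be any list of nonzero
integers with sum zero.

Let $A,B$ be as in Theorem~\ref{thm:finite}, and let $W$ be the group that
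they generate. Put $U=\Gm\setminus\{1\}$, and map $\pi_1(U)$ onto $W$ by
sending the loops round $0,1,\infty$ to $A$, $A^{-1}B$, $B^{-1}$. Let
$q\colon C\to\Gm$ be the corresponding branched Galois cover, and put
\[
F=(q_\star\one\otimes\QQ^m)^W\in\DD(\Gm).
\]

\begin{pro}\label{pro:product}
In $\cR(\Gm)$ we have $[\Sym^DF]\sim\sigma^DG(\gamma)$.
\end{pro}

\begin{proof}
The motive $F$ is a summand of $(q_\star\one)^{\oplus m}$. By
Lemma~\ref{lem:curve}, $\Sym^kq_\star\one\in\cN$ for large $k$. Since $\cN$
is a thick ideal, the same holds for $\Sym^kF$. So $L(F)$ is a polynomial.

Let $F_U$ be the restriction of $F$ to $U$, extended by zero. The fibre of
$F$ at $1$ is $\one^{\oplus(m-D)}$. Stratifying $\Gm^k$ by the number of
coordinates equal to $1$, we find
\begin{equation}\label{eq:Euler}
L(F_U)=(1-z)^{m-D}L(F).
\end{equation}

For a local system $\VV$ on $U$ with finite monodromy, let
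$E_0,E_1,E_\infty$ be its multisets of local exponents in $\QQ/\ZZ$, and
define the unit
\[
\varepsilon(\VV)=\sigma^{\rk\VV}\prod_{b\in E_0}G(1,b)
\prod_{b\in E_1}G(0,b)\prod_{b\in E_\infty}G(-1,b).
\]
It is multiplicative in direct sums. Suppose that $\VV=t_\star\rho$, where
$t$ is a connected finite \'etale cover of $U$ and $\rho$ has rank one. Then
the number $r$ of Lemma~\ref{lem:curve} is $\deg t=\rk\VV$. A puncture $P$
with ramification index $e$ contributes to the exponents of $\VV$ the $e$
solutions of $eb=a_P$. So Lemmas~\ref{lem:DH} and~\ref{lem:curve} show that
$L(\VV)$ is a polynomial of degree $\rk\VV$ with leading coefficient
$\sim\varepsilon(\VV)$.

By Brauer's induction theorem for $W$, there is an isomorphism
$F_U\oplus\VV_1\simeq\VV_2$, where $\VV_1,\VV_2$ are sums of local systems
$t_\star\rho$ of this kind. By \eqref{eq:Euler},
\[
L(F)\,(1-z)^{m-D}L(\VV_1)=L(\VV_2).
\]
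This is an identity of polynomials, and all factors other than $L(F)$ have
invertible leading coefficient. Hence $L(F)$ has degree $D$, and
$[\Sym^DF]\sim\varepsilon(F_U)$.

It remains to compute $\varepsilon(F_U)$. The multiset $E_1$ contains $m-D$
zeros and is stable under $b\mapsto-b$, so by \eqref{eq:reflection} it
contributes $\sigma^{D-m}$. By \eqref{eq:reflection} and \eqref{eq:AB}, the
exponents at $0$ and $\infty$ contribute
\[
\prod_i\Bigl(\prod_{j=0}^{|\gamma_i|-1}G\bigl(1,j/|\gamma_i|\bigr)\Bigr)^{\sign\gamma_i},
\]
which is $\sim G(\gamma)$ by Lemma~\ref{lem:DH}.
\end{proof}

\begin{lem}\label{lem:zero}
Suppose that $|f_\gamma|=\frac12$. Then there are matrices $A,B$ as in
Theorem~\ref{thm:finite} with $D=1$. For these, $F=\ee\,q_\star\one$ for an
idempotent $\ee\in\QQ[W]$, and $G(\gamma)\sim\sigma^{-1}[F]$.
\end{lem}

\begin{proof}
The jump of $f_\gamma$ at $b$ is the order of the rational function
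\eqref{eq:AB} at $e^{2\pi ib}$. So the zeros and poles of this function are
simple and alternate on the unit circle. Write it in lowest terms, and let
$A,B$ be the companion matrices of the numerator and the denominator. Then
$\rk(A-B)=1$, and $W$ is finite by Beukers and Heckman's interlacing
criterion \cite[Theorem 4.8]{BH89}. The $\QQ[W]$-module $\QQ^m$ is cyclic,
hence a summand of $\QQ[W]$. Now apply Proposition~\ref{pro:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Putting $x=0$ in \eqref{eq:AB} gives $\det(A^{-1}B)=(-1)^l$. The matrix
$A^{-1}B$ is real and of finite order, so its determinant is also $(-1)^D$.
Thus $D\equiv l\bmod2$, and Proposition~\ref{pro:product} gives
\[
[Z]\sim\LL^{(l-2-D)/2}\,[\Sym^DF].
\]
The motive $\Sym^DF$ is a summand of a sum of copies of the motive of
$C^D\to\Gm$, whose generic fibre has dimension $D-1$. By
Proposition~\ref{pro:descent} and Lemma~\ref{lem:small} we get
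$\df_{D-1}[Z]=0$, and Lemma~\ref{lem:reduction} gives the first statement.

In weight zero we can take $D=1$ by Lemma~\ref{lem:zero}. A product of $h$
integral ratios of height one has weight $h-1$, and block sums of companion
matrices give $D=h$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $\gamma$ be a gamma list lying in a family $V$ of dimension two. If
$l=4$ then $X_\alpha$ is itself a curve, so we assume that $l\geq6$. Put
$\Lambda=V\cap\ZZ^l$ and $T=\Hom(\Lambda,\Gm)$, and let $\pi$ be the
character $\gamma$. The coordinate functions on $\Lambda$ are cocharacters
$v_1,\dots,v_l$ of $T$. They are transverse, since
$\pi\circ v_i=\gamma_i$, and so are the forms $L_j$. Let $Z_V$ be the
variety $Z$ with the map $\prod v_i(y_i)$ to $T$. By \eqref{eq:Jacobi},
\begin{equation}\label{eq:ZV}
[Z_V]=\sigma^{l-2}\prod_jL_{j!}\,G(\mathfrak a_j),\qquad
\pi_![Z_V]=[Z].
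\end{equation}

\medskip
\paragraph{\textbf{A model of dimension at most four.}}
Let $s_j$ be the sum of the entries of $\mathfrak a_j$. Define a list with
sum zero by
\[
\mathfrak b_j=
\begin{cases}
\mathfrak a_j&\text{if $s_j=0$,}\\
(\mathfrak a_j,-s_j)&\text{if $s_j\neq0$ and $\mathfrak a_j$ has even length,}\\
(\mathfrak a_j,-2s_j,s_j)&\text{if $s_j\neq0$ and $\mathfrak a_j$ has odd length.}
\end{cases}
\]

\begin{lem}\label{lem:rounding}
The list $\mathfrak b_j$ has odd length, and $|f_{\mathfrak b_j}|=\frac12$.
\end{lem}

\begin{proof}
On the real torus $V/\Lambda$ we have $f_V=\sum_jf_{\mathfrak a_j}\circ L_j$.
The mean of $f_V$ over the circle $(L_j=x)$ is $f_{\mathfrak a_j}(x)$,
because the other terms have mean zero there. Hence
$|f_{\mathfrak a_j}|\leq1$. Since $\psi(2x)-\psi(x)=\psi(x+\frac12)$, it
follows that $|f_{\mathfrak b_j}|<\frac32$. The function of a list with sum
zero and odd length takes its values in $\frac12+\ZZ$. So it is enough to
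prove that the length is odd, and this is clear if $s_j\neq0$.

Suppose that $s_j=0$ and that $\mathfrak a_j$ has even length. No two entries
of any $\mathfrak a_i$ cancel, so each $f_{\mathfrak a_i}$ has a jump. Then
$f_{\mathfrak a_j}$ is a nonzero odd function with integer values, and so it
equals $1$ on an interval $I$. As $f_V\leq1$, we must have $f_V=1$ on the
strip $L_j^{-1}(I)$. This is impossible, because $f_V$ jumps along a circle
in another direction, and this circle crosses the strip.
\end{proof}

By a \emph{model of dimension $d$} we mean a motive
$M=\ee\,p_!\one\in\DD(T)$ of the following kind. The variety $Y$ is smooth
and quasiprojective of dimension $d$, a finite group $W$ acts on it, the map
$p\colon Y\to T$ is invariant, and $\ee\in\QQ[W]$ is an idempotent. If
$d=4$ we also require that every component of $Y$ dominates $T$.

\begin{lem}\label{lem:model}
If $V$ has cost at most $6$, then $[Z_V]\sim\LL^{(l-2-d)/2}[M]$ for a model
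$M$ of even dimension $d\leq4$.
\end{lem}

\begin{proof}
We rewrite each factor in \eqref{eq:ZV}. Lemma~\ref{lem:DH} and
\eqref{eq:reflection} give $G(2v,0)\,G(-v,0)\sim G(v,\frac12)$. So a
direction of cost $1$ gives a single Gauss sum $G(s_jL_j,a_j)$, with
$a_j\in\{0,\frac12\}$. For a direction of cost $2$, Lemmas~\ref{lem:zero}
and~\ref{lem:rounding} give $G(\mathfrak b_j)\sim\sigma^{-1}[F_j]$, where
$L_{j!}F_j$ is a model of dimension $1$. This direction gives
$\sigma^{-1}[L_{j!}F_j]$, multiplied by one Gauss sum $G(s_jL_j,a_j)$ with
$a_j\in\{0,\frac12\}$ if $s_j\neq0$.

Let $t$ be the number of factors $F_j$, let $k$ be the number of Gauss sums,
and let $k'$ be the number of those with $a_j=\frac12$. Then $t+k\leq6$.
Comparing lengths in each direction, we see that $l\equiv t+k+k'\bmod2$.

If $k=0$, let $M$ be the convolution of the $L_{j!}F_j$. It has dimension
$d=t$, which is even, and $d\leq3$ because each direction costs $2$.

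If $k>0$, note that $\sum s_jL_j=0$. When $k'$ is odd, add the factor
$G(0,\frac12)=1$. We then have $m$ Gauss sums, with $m\leq k+1$ and
$m\equiv k+k'\bmod 2$, to which \eqref{eq:Jacobi} applies. Their product is
$\sigma^{2-m}J$. The local system defining $J$ has order at most $2$, so $J$
is the class of a motive $\ee\,p_!\one$ on an \'etale cover of
$(\sum y_i=0)$. Let $M$ be its convolution with the $L_{j!}F_j$. It has
dimension $d=t+m-2\leq5$, and $d$ is even.

It remains to check dominance when $d=4$. If $t\geq2$, the product of two
curves in different directions already dominates $T$. Otherwise $m\geq5$,
and we claim that $(\sum y_i=0)$ dominates $T$. Let $w_1,\dots,w_m$ be the
cocharacters of the Gauss sums; they span the dual of $V$. At a critical
point $y$, the form $\sum w_i(\lambda)\,dy_i/y_i$ is a multiple of
$\sum dy_i$ for some nonzero $\lambda\in V\otimes\CC$. Then $y$ is
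proportional to $(w_i(\lambda))_i$. Such points lie on a line, while
$(\sum y_i=0)$ has dimension at least $3$.
\end{proof}

\medskip
\paragraph{\textbf{Hodge numbers over $T$.}}

\begin{lem}\label{lem:Hodge}
Write $l=2c+4$. Then $h^{c+1,c-1}[Z_V]=0$.
\end{lem}

\begin{proof}
A general fibre $Z_\tau$ of $Z_V\to T$ is a nondegenerate hypersurface of
dimension $2c$ in a torus. Its Newton polytope $\Delta$ is the image of the
standard simplex in $\RR^l/V$, with the lattice $\ZZ^l/\Lambda$.

Suppose that $k\Delta$ has an interior lattice point. It is represented by a
vector $\lambda$ with all $\lambda_i>0$ and $\sum\lambda_i=k$, such that
$\lambda\equiv x\bmod\ZZ^l$ for some $x\in V$. Moving $\lambda$ and $x$
slightly along $V$, we may assume that no $x_i$ is an integer. Then
\[
k\geq\sum\{x_i\}=\tfrac l2-f_V(x)\geq c+1 .
\]
Since $\dim\Delta=2c+1$, Ehrhart reciprocity shows that the
$h^*$-polynomial of $\Delta$ has degree at most $c+1$.

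By \cite[Sections 3 and 4]{DK86}, the compactly supported cohomology of
$Z_\tau$ comes from the ambient torus, and so is constant in $\tau$, except
for the primitive part $PH^{2c}_c(Z_\tau)$. This part satisfies
$\dim\gr_F^pPH_c^{2c}(Z_\tau)=h^*_{p+1}(\Delta)$, which vanishes for
$p=c+1$. The statement follows from \eqref{eq:hpq}.
\end{proof}

\medskip
\paragraph{\textbf{Threefolds fibred in surfaces.}}

\begin{lem}\label{lem:fibration}
Let $M$ be a model of dimension $4$ with $h^{2,0}[M]=0$. Then
$\df_1[\pi_!M]=0$.
\end{lem}

\begin{proof}
Write $T=\Gm\times T_0\subset\Gm\times\PP^1$, with $\pi$ the first
projection. Embed $Y$ equivariantly as a dense open subset of a smooth
variety $\overline Y$ on which $p$ extends to a projective map
$\bar p\colon\overline Y\to\Gm\times\PP^1$. Let $U\subset T$ be a dense open
set over which $\bar p$ is smooth. On $U$ write
\[
R^2\bar p_\star\QQ=\VV_{\mathrm{alg}}\oplus\VV_{\mathrm{tr}},
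\]
where $\VV_{\mathrm{alg}}$ is spanned by the divisor classes on a very
general fibre and $\VV_{\mathrm{tr}}$ is its orthogonal complement.

Over the generic point of $T$ the boundary $\overline Y\setminus Y$ has
dimension at most $1$. By Lemma~\ref{lem:small} and the hypothesis,
$(\ee R^2\bar p_\star\CC)'$ has no part of type $(2,0)$. This summand is
defined over $\QQ$, since automorphisms of the coefficient field preserve
negligibility. So it has type $(1,1)$, and by the Lefschetz $(1,1)$ theorem
it lies in $\VV_{\mathrm{alg}}$. We conclude that all constituents of
$\ee\VV_{\mathrm{tr}}$ are negligible.

Now consider the threefolds $\overline Y_\alpha$, for general
$\alpha\in\Gm$. By Lemma~\ref{lem:small} and its proof, the boundary and the
groups $H^1$ and $H^5$ do not contribute to $\df_1[\pi_!M]$. So we must show
that $\ee H^3(\overline Y_\alpha)/\Niv_1$ has only negligible constituents.

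After shrinking $U$, choose a $W$-stable divisor $E\subset\bar p^{-1}(U)$,
flat over $U$, whose components on each fibre span $\VV_{\mathrm{alg}}$ and
which contains a relatively ample divisor $E_0$. Let $U_\alpha$ be the fibre
of $U$ over $\alpha$, an affine curve, and put $Y'=\bar p^{-1}(U_\alpha)$
and $Y''=Y'\setminus E$. The Leray spectral sequence gives an exact sequence
of mixed Hodge structures:
\[
0\to H^1(U_\alpha,\VV_{\mathrm{alg}})\oplus H^1(U_\alpha,\VV_{\mathrm{tr}})
\to H^3(Y')\to H^0(U_\alpha,R^3\bar p_\star\QQ)\to0 .
\]
By hard Lefschetz on the fibres, the subspace $[E_0]\cup H^1(Y')$ surjects
onto the last term. This subspace restricts to zero on $Y''$. So does
$H^1(U_\alpha,\VV_{\mathrm{alg}})$, by functoriality of the Leray spectral
sequence. Hence the image of $H^3(Y')$ in $H^3(Y'')$ is the image of
$H^1(U_\alpha,\VV_{\mathrm{tr}})$.

Let $I_\alpha$ be the image of $H^3(\overline Y_\alpha)$ in $H^3(Y'')$. It
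is pure of weight $3$. By strictness, $\ee I_\alpha$ is a subquotient of
\[
W_3H^1(U_\alpha,\ee\VV_{\mathrm{tr}})=H^1(\PP^1,j_\star\ee\VV_{\mathrm{tr}}),
\]
where $j\colon U_\alpha\to\PP^1$ is the inclusion \cite{Zuc79}. Let $\VV$ be
a constituent of $\ee\VV_{\mathrm{tr}}$, negligible with respect to $v$.
After the base change $\pi\circ v$, the map $u_v$ trivialises the family of
pairs $(\PP^1,j_\star\VV)$. So $H^1(\PP^1,j_\star\VV)$ becomes constant
after extracting a root of $\alpha$. Thus $\ee I_\alpha$ has only negligible
constituents.

Finally, the kernel of $H^3(\overline Y_\alpha)\to I_\alpha$ is the Gysin
image of $H^1$ of a resolution of the divisor
$\overline Y_\alpha\setminus Y''$. This divisor is defined over
$\CC(\alpha)$, so the kernel lies in $\Niv_1$.
\end{proof}

\medskip
\paragraph{\textbf{Proof of Theorem \ref{thm:main}.}}
By Lemma~\ref{lem:reduction} it is enough to show that $\df_1[Z]=0$. Indeed
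$n$ is odd, so the inclusion $\HH\subset\Niv_1H^n(X_K)$ says that the curves
$C_\alpha$ and the cycles $\Gamma_\alpha$ exist.

(1) Distinct directions of a family remain distinct on a general rational
plane through $\gamma$, so this plane is a family of the same cost. We may
therefore assume that $\dim V=2$. Let $M$ be the model of
Lemma~\ref{lem:model}. By \eqref{eq:ZV} and Proposition~\ref{pro:descent},
$\df_1[Z]=\pm\df_1[\pi_!M]$. If $d\leq2$ this vanishes by
Lemma~\ref{lem:small}. If $d=4$ then $[Z_V]\sim\LL^{c-1}[M]$. So
$h^{2,0}[M]=0$ by Lemma~\ref{lem:Hodge}, and Lemma~\ref{lem:fibration}
applies.

(2) and (3). We use a limiting argument that is standard in this subject,
see \cite{Law91,Bor08,Sou22}, and \cite{NZ11} for its analogue for lattice
polytopes. We also use the following results of Soundararajan
\cite{Sou22}, recalled in \cite[Section 2]{Sou20}. Let $\mathfrak a$ be a
nonempty list in which no two entries cancel. Then $N(\mathfrak a)\geq1/12$;
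moreover $N(\mathfrak a)\geq1/9$ unless $\mathfrak a$ is $(s)$ or $(2s,-s)$;
and $N(\mathfrak a)>1$ if $\mathfrak a$ has length at least $82$.

Suppose that infinitely many lists as in (2) or (3) have $\df_1[Z]\neq0$.
Their lengths are bounded, so we may assume that they all have length $l$.
Let $V\subset\RR^l$ be a rational subspace of least dimension that contains
infinitely many of them, say $\gamma^{(1)},\gamma^{(2)},\dots$. Then
$\dim V\geq2$, and each rational hyperplane of $V$ contains only finitely
many $\gamma^{(i)}$. By Weyl's criterion the circles generated by the
$\gamma^{(i)}$ become equidistributed in $V/(V\cap\ZZ^l)$. The function
$f_V$ is bounded, and locally constant away from a closed set of measure
zero. Hence $|f_V|\leq1$, so that $V$ is a family, and
\[
\lim_iN(\gamma^{(i)})=\int f_V^2=\sum_jN(\mathfrak a_j).
\]
By part (1), $V$ has cost at least $7$. The cost is at most $l$, so this is
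impossible in case (2). In case (3), let $V$ have $k_1$ directions of cost
$1$ and $k_2$ of cost $2$. Since $k_1+2k_2\geq7$,
\[
\nu\geq\sum_jN(\mathfrak a_j)\geq\frac{k_1}{12}+\frac{k_2}{9}\geq\frac5{12},
\]
which is again a contradiction. \qed

\begin{rem}
The list $(-18,9,2,-1,3,5)$ of \cite{CGRV22} lies in the family
$(2a,-a,2b,-b,c,-a-b-c)$, which has cost $4$. Lemma~\ref{lem:model} replaces
its toric model by the anti-invariant part of a double cover of the toric
model of $(-9,1,3,5)$. This is the Prym pencil found there.
\end{rem}

\begin{rem}\label{rem:roots}
The bound on the cost is used only to construct a model of dimension at most
$4$. Such a model also exists whenever the Gauss sums split into blocks with
sum zero whose sizes $m_i$ satisfy $\sum(m_i-2)=4$, provided that the
resulting map to $T$ is dominant. This happens for two families of cost $7$,
given by the Macdonald--Morris constant terms \cite{Mac82}. For $G_2$ we
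have Askey's family
\[
(3a+3b,\,3b,\,2a,\,2b,\,-2a-3b,\,-a-2b,\,-a-b,\,-a,\,-b,\,-b).
\]
Write $v$ for $G(v,0)$ and $v^*$ for $G(v,\frac12)$. After inserting the
pair $a,-a$, the blocks are
\[
(3a+3b,\,-2a-3b,\,-a),\qquad(a^*,\,b^*,\,-a-b),\qquad(3b,\,a,\,-a-2b,\,-b).
\]
For $BC_2$ the family consists of the entries $-a-b-c$ and $-a-b-2c$,
together with the pairs $2v,-v$ for $v=a,\,a+c,\,b,\,b+c,\,c$. The blocks
are
\[
(a^*,\,(b+c)^*,\,-a-b-c),\qquad((a+c)^*,\,b^*,\,c^*,\,0^*,\,-a-b-2c).
\]
In both cases the last block dominates $T$, by the argument in
Lemma~\ref{lem:model}. So the conclusion of Theorem~\ref{thm:main} holds for
every gamma list in these two families.
\end{rem}

\begin{rem}\label{rem:Godeaux}
The well-known integers $(5a)!\,(5b)!/\bigl(a!\,b!\,(3a+b)!\,(a+3b)!\bigr)$
give a family of length six. It is the space of relations among the monomials
\[
x_1x_3^3x_4,\quad x_2x_3x_4^3,\quad x_1^5,\quad x_2^5,\quad x_3^5,\quad x_4^5,
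\]
so the surfaces over $T$ are classical Godeaux surfaces; compare
\cite{Tre08}.

For all but finitely many $(a:b)$ the threefolds $X_\alpha$ are not
uniruled, so no conic bundle can produce their cycles. Indeed, an integral
affine function on the Newton polytope of $Z_\alpha$ is a vector in $\ZZ^6$
orthogonal to $\gamma$. Outside finitely many $(a:b)$, such a vector with
nonnegative entries of sum at most $5$ is orthogonal to the whole family,
and a direct check shows that it is then zero. Hence the barycentre of the
six monomials lies in the Fine interior of the polytope, and $X_\alpha$ has
nonnegative Kodaira dimension by \cite{Bat23}.
\end{rem}

\appendix
\section{Proof of Proposition \ref{pro:descent}}

Let $\mathrm{pr}\colon T\times\Ga\to T$ be the projection, and let $j$ be
the inclusion of the complement of $T\times\{1\}$. Consider the exact
functor
\[
\Phi=\mathrm{pr}_\star\, j_!\,j^\star\colon\DD(T\times\Ga)\to\DD(T).
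\]
It restricts to the identity on motives supported on $T\times\{0\}$, and its
formation commutes with smooth base change in $T$. We define the invariants
of $M$ to be those of the generic fibre $\Phi(M)_K$, and we must show that
they vanish for $M\in\cN$.

Let $\mathcal C$ be the class of Chow motives over $K$ whose cohomology has
only negligible constituents, and let $\langle\mathcal C\rangle$ be the
thick subcategory that it generates. By (B), the invariants vanish on
$\langle\mathcal C\rangle$. The objects $M$ with
$\Phi(M)_K\in\langle\mathcal C\rangle$ form a thick subcategory. So it is
enough to consider a generator $M=q_!\one*M'$ of $\cN$.

If $q$ is the inclusion of $\Ga$, then $M=\mathrm{pr}^\star\mathrm{pr}_!M'$.
Now $\Phi(M)$ is the fibre of the restriction map
$\mathrm{pr}_\star M\to M|_{T\times\{1\}}$, and this map is an isomorphism
by homotopy invariance. Thus $\Phi(M)=0$.

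If $q=v$ is a transverse cocharacter, then base change and a translation in
$\Gm$ show that the pullback of $M$ to $\Gm\times T_0\times\Ga$ comes from
$T_0\times\Ga$. Hence $u_v^\star\Phi(M)=\mathrm{pr}_2^\star P$ for some
$P\in\DD(T_0)$. Since $u_v$ is finite and \'etale, $\Phi(M)$ is a direct
summand of $u_{v\star}\mathrm{pr}_2^\star P$. The generic fibre of $P$ lies
in the thick subcategory generated by the Chow motives $P_0$ over
$\CC(T_0)$. For each such $P_0$, the motive
$u_{v\star}\mathrm{pr}_2^\star P_0$ is a Chow motive over $K$. Its pullback
by $u_v$ is a sum of translates of $\mathrm{pr}_2^\star P_0$, so it belongs
to $\mathcal C$. Therefore $\Phi(M)_K\in\langle\mathcal C\rangle$. \qed

\end{document}
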